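\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[An Elementary Proof of Sheafiness]{An Elementary Proof of Sheafiness for Strongly Rigid-Noetherian Huber Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zavyalov's theorem that strongly rigid-noetherian Huber pairs are sheafy and acyclic. It uses no blow-ups, no finiteness theorem for cohomology, and no open mapping theorem.
\end{abstract}

\maketitle

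\section{Introduction}

A Huber pair $(A,A^+)$ is called sheafy if the structure presheaf of $\Spa(A,A^+)$ is a sheaf of topological rings. This can fail, so the theory of adic spaces depends on sufficient conditions. Huber \cite[Theorem 2.2]{H1} gave two: that $A$ has a noetherian ring of definition, or that $A$ is a strongly noetherian Tate ring. Kedlaya \cite[Theorem 1.2.11]{Ked} extended the second to analytic rings. \smallskip

These conditions miss basic examples such as $\cO_{\mathbf C_p}\langle T\rangle$. In answer to a question of Hansen, Zavyalov \cite{Zav} found a common generalization that also includes all topologically finite type algebras over complete microbial valuation rings. The purpose of this note is to prove his theorem by elementary means.

\begin{thm}\label{thm:intro}(Theorem~\ref{thm:main}) Let $X=\Spa(A,A^+)$, where $A$ is strongly rigid-noetherian (Definition~\ref{defn:srn}). Then $\cO_X$ is a sheaf of topological rings, and $\rH^i(U,\cO_X)=0$ for all $i\geq 1$ and all rational subdomains $U\subset X$.
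\end{thm}

The proof in \cite{Zav} studies a covering through a projective scheme over a ring of definition $A_0$. It needs the theorem of Fujiwara, Gabber and Kato that $A_0$ is universally pseudo-adhesive \cite[Theorem 0.8.4.8]{FK} and the formalism of FP-approximated sheaves. It then needs a finiteness theorem and a comparison of topologies for the cohomology of such sheaves. We use none of this. Besides textbook facts, we quote only foundational results of Huber that hold for all Huber pairs (Remark~\ref{rmk:huber} and Lemma~\ref{lemma:huber}). \smallskip

Here is the plan. A formal induction reduces the theorem to coverings by two sets $\{|f|\leq |g|\}$ and $\{|g|\leq |f|\}$, where $f$ and $g$ generate the unit ideal. For these, everything follows from one estimate (Lemma~\ref{lemma:division}): a Laurent polynomial $h$ has small coefficients if $(gT-f)h$ does. For strongly noetherian Tate rings such estimates come from the open mapping theorem, which is not available in our setting. Instead we use the fact that the hypothesis on $A$ allows any number of variables. One extra variable turns $gT-f$ into a linear form, which can be cancelled in a power series ring. A second one allows us to bound torsion by a diagonal argument of a few lines (Appendix~\ref{section:torsion}). \smallskip

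Several of the ingredients are known. The reduction to coverings by two sets goes back to Tate. For the binary coverings used here see \cite[\S 1.6]{Ked}, which draws on \cite{GR}; non-analytic versions appear in \cite[Lecture X]{Sch} and \cite[\S 6]{Liu}. The role of multiplication by $gT-f$ is familiar from \cite[\S 2.4]{KL} and \cite{Ked}. Buzzard and Verberkmoes \cite[Lemma 2]{BV} observed, for Laurent coverings of Tate rings, that only the strictness of the first map in the uncompleted \v{C}ech complex is at issue. The two statements in the appendix are special cases of results of \cite{FGK} (see also \cite[Chapter 0, \S 8]{FK}), which are proved there under a weaker hypothesis, and the passage from the first to the second is the usual induction on generators. Our contribution is the direct proof of Lemma~\ref{lemma:division}, by homogenization and the diagonal argument, and the observation that this lemma is all one needs.

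\section{Rational Localizations}

We fix notation and list the facts about adic spectra that we use. Complete groups are Hausdorff. An {\it embedding} is a homeomorphism onto its image. If a composite $\psi\circ\varphi$ of continuous maps is an embedding, then so is $\varphi$. For an additive subgroup $M$ of a ring, $M[T]$ and $M[T^{\pm1}]$ denote the polynomials and the Laurent polynomials with coefficients in $M$.

\begin{defn} Let $(A,A^+)$ be a Huber pair with a pair of definition $(A_0,I)$, and put $X=\Spa(A,A^+)$. An element $s\in A$ and a finite set $F\subset A$ generating an open ideal define the {\it rational subdomain}
\[
X(F/s)=\{x\in X : |f(x)|\leq |s(x)|\neq 0 \text{ for all } f\in F\}.
\]
Let $A_0[F/s]\subset A[1/s]$ be the $A_0$-subalgebra generated by the fractions $f/s$ with $f\in F$. The {\it completed rational localization} is
\[
A\langle F/s\rangle=\varprojlim_m\, A[1/s]\big/ I^mA_0[F/s].
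\]
\end{defn}

\begin{rmk}\label{rmk:huber} The following facts are in \cite[\S 1]{H1} and \cite[Lemma 1.6]{H0}.
\begin{enumerate}
\item Rational subdomains form a basis of $X$ that is closed under finite intersections. One has $\cO_X(X(F/s))=A\langle F/s\rangle$. For any open $W$, the topological ring $\cO_X(W)$ is the limit of the $\cO_X(U)$ over the rational $U\subset W$.
\item The ring $A\langle F/s\rangle$ is a complete Huber ring with pair of definition $(B_0,IB_0)$, where $B_0$ is the $I$-adic completion of $A_0[F/s]$.
\item A rational subdomain $U$ is identified with $\Spa(\cO_X(U),\cO_X^+(U))$, compatibly with rational subdomains and structure presheaves.
\end{enumerate}
Since $\cO_X(\emptyset)=0$, we only consider coverings with at least one member.
\end{rmk}

\begin{defn} Let $V\subset X$ be a rational subdomain, and let $f,g\in\cO_X(V)$ generate the unit ideal. The associated {\it binary covering} of $V$ consists of the rational subdomains
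\[
V(f/g)=V(\{f,g\}/g), \qquad V(g/f)=V(\{f,g\}/f).
\]
\end{defn}

Note that $g$ is a unit on $V(f/g)$, that $f$ is a unit on $V(g/f)$, and that the intersection of the two sets is $V(\{f^2,fg,g^2\}/fg)$.

\begin{defn}\label{defn:srn}(\cite{Zav}) A Huber ring $A$ is {\it strongly rigid-noetherian} if it has a pair of definition $(A_0,I)$ such that the scheme
\[
\Spec \widehat{A_0}\langle T_1,\dots,T_d\rangle\setminus \mathrm V(I)
\]
is noetherian for every $d\geq 0$. Here $\widehat{A_0}\langle T_1,\dots,T_d\rangle$ is the $I$-adic completion of $A_0[T_1,\dots,T_d]$, that is, the ring of power series over $\widehat{A_0}$ whose coefficients tend to $0$.
\end{defn}

For such a pair, the ring $\widehat{A_0}\langle T_1,\dots,T_d\rangle[1/t]$ is noetherian for every $t\in I$.

\begin{lemma}\label{lemma:stable} If $A$ is strongly rigid-noetherian, then so is $A\langle F/s\rangle$.
\end{lemma}
\begin{proof}
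Take $(A_0,I)$ as in Definition~\ref{defn:srn} and $B_0$ as in Remark~\ref{rmk:huber}(2). The ring $A_0[F/s][T_1,\dots,T_d]$ is a quotient of a polynomial ring over $A_0$ in $e=d+|F|$ variables, and $I$-adic completion preserves surjections. Hence $\Spec B_0\langle T_1,\dots,T_d\rangle\setminus \mathrm V(I)$ is a closed subscheme of the noetherian scheme $\Spec \widehat{A_0}\langle T_1,\dots,T_e\rangle\setminus \mathrm V(I)$.
\end{proof}

\section{Sheafiness Of Strongly Rigid-Noetherian Huber Pairs}

We first explain why binary coverings suffice. This part applies to every Huber pair.

\begin{lemma}\label{lemma:huber}\cite[Lemma 2.6]{H1} If $A$ is complete, then every open covering of $X=\Spa(A,A^+)$ has a refinement of the form $\{X(F/f_i)\}_{0\leq i\leq n}$, where $F=\{f_0,\dots,f_n\}$ generates the unit ideal of $A$.
\end{lemma}

\begin{lemma}\label{lemma:induction} Let $U$ be a rational subdomain of $X=\Spa(A,A^+)$. Suppose that some of the rational subdomains of $U$ are declared {\it good}, in such a way that
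\begin{enumerate}
\item[(a)] $U$ is covered by open sets all of whose rational subdomains are good;
\item[(b)] $V$ is good whenever both members of some binary covering of $V$ are good.
\end{enumerate}
Then $U$ is good.
\end{lemma}
\begin{proof}
By (a) and Lemma~\ref{lemma:huber}, there is a set $F=\{f_0,\dots,f_n\}$ generating the unit ideal of $\cO_X(U)$ such that every rational subdomain of every $U(F/f_i)$ is good. Let $V\subset U$ be rational. \smallskip

{\it Step 1. If some $f_i$ is a unit on $V$, then $V$ is good}: We induct on the number of indices $j$ for which $|f_j|\leq |f_i|$ fails somewhere on $V$. If there are none, then $V\subset U(F/f_i)$. Otherwise pick such a $j$. The number is smaller for $V(f_j/f_i)$ with the unit $f_i$. It is also smaller for $V(f_i/f_j)$ with the unit $f_j$, because $|f_i|\leq|f_j|$ there. So both sets are good, and (b) applies. \smallskip

{\it Step 2. If $f_0,\dots,f_i$ generate the unit ideal of $\cO_X(V)$, then $V$ is good}: We induct on $i$, the case $i=0$ being covered by Step 1. Write $1=g+af_i$ in $\cO_X(V)$ with $g\in(f_0,\dots,f_{i-1})$. On $V(g/f_i)$ the element $f_i$ is a unit, so this set is good by Step 1. On $V(f_i/g)$ the element $g$ is a unit, so this set is good by induction. Again (b) applies. \smallskip

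Now take $V=U$ and $i=n$.
\end{proof}

The next lemma is the only place where the noetherian hypothesis is used.

\begin{lemma}\label{lemma:division} Let $A$ be a complete strongly rigid-noetherian Huber ring, with $(A_0,I)$ as in Definition~\ref{defn:srn}, and let $f,g\in A$ generate the unit ideal. For every $k$ there is an $m$ such that, for all $h\in A[T^{\pm1}]$,
\[
(gT-f)h\in I^m[T^{\pm1}] \quad\Longrightarrow\quad h\in I^k[T^{\pm1}].
\]
\end{lemma}
\begin{proof}
We work in $A[[Y,Z]]$, which contains $R=A_0\langle Y,Z\rangle$ and $\ell=gY-fZ$. If $\alpha f+\beta g=1$, then $(Y,Z)\mapsto(\ell,\alpha Y+\beta Z)$ is a linear change of variables of determinant $1$. So $\ell$ is a nonzerodivisor in $A[[Y,Z]]$. \smallskip

After increasing $k$, we may assume that $fI^k$ and $gI^k$ lie in $A_0$. Then $L=\ell I^kR$ is an ideal of $R$. By Corollary~\ref{cor:torsion}, there is an $m$ such that $L$ contains every element of $I^mR$ that is multiplied into $L$ by a power of $I$. \smallskip

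Suppose that $h=\sum_{|i|\leq N}h_iT^i$ satisfies $(gT-f)h\in I^m[T^{\pm1}]$, and put
\[
H=\sum_{|i|\leq N} h_iY^{N+i}Z^{N-i}\in A[Y,Z].
\]
The polynomial $\ell H$ has the same coefficients as $(gT-f)h$, so $\ell H\in I^mR$. As $H$ has finitely many coefficients, $I^jH\subset I^kR$ for large $j$, and thus $I^j\ell H\subset L$. It follows that $\ell H\in L=\ell I^kR$. Cancelling $\ell$ gives $H\in I^kR$, so every $h_i$ lies in $I^k$.
\end{proof}

\begin{lemma}\label{lemma:binary} Let $X=\Spa(A,A^+)$ with $A$ strongly rigid-noetherian, and let $V=V_1\cup V_2$ be a binary covering of a rational subdomain. Then the sequence
\[
0\to\cO_X(V)\to\cO_X(V_1)\times\cO_X(V_2)\to\cO_X(V_1\cap V_2)\to 0
\]
is exact, and the map $\cO_X(V)\to\cO_X(V_1)\times\cO_X(V_2)$ is an embedding.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:stable} we may assume that $A$ is complete and $V=X$, with $V_1=X(f/g)$ and $V_2=X(g/f)$. Take $(A_0,I)$ as in Definition~\ref{defn:srn}. \smallskip

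{\it Step 1. Reduction to an estimate in $A$}: Since $f$ and $g$ generate the unit ideal, the \v{C}ech sequence
\[
0\to A\xrightarrow{\ \epsilon\ } C=A[1/g]\times A[1/f]\xrightarrow{\ \delta\ } D=A[1/fg]\to 0
\]
is exact. Put
\[
C_m=I^mA_0[f/g]\times I^mA_0[g/f],\qquad D_m=I^mA_0[f/g,g/f].
\]
A Laurent polynomial is the difference of a polynomial in $T$ and a polynomial in $T^{-1}$, so $\delta(C_m)=D_m$. We obtain exact sequences of discrete groups
\[
0\to A/\epsilon^{-1}(C_m)\to C/C_m\to D/D_m\to 0
\]
with surjective transition maps. Their inverse limit is exact, and its first map is an embedding. This limit is the sequence of the lemma, provided that the groups $\epsilon^{-1}(C_m)$ form a basis of neighborhoods of $0$ in $A$. As $I^m\subset\epsilon^{-1}(C_m)$, it remains to find, for each $k$, an $m$ with $\epsilon^{-1}(C_m)\subset I^k$. \smallskip

{\it Step 2. Proof of the estimate}: Choose $k'$ with $fI^{k'}\subset I^k$, and let $m\geq k$ satisfy Lemma~\ref{lemma:division} for $k'$. Let $a\in\epsilon^{-1}(C_m)$. Then there are $p,q\in I^m[T]$ with $a=p(f/g)$ in $A[1/g]$ and $a=q(g/f)$ in $A[1/f]$. \smallskip

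If $\alpha f+\beta g=1$, then $\alpha T+\beta$ is inverse to $g$ modulo $gT-f$. Hence $A[1/g]=A[T]/(gT-f)$, and symmetrically $A[1/f]=A[T^{-1}]/(g-fT^{-1})$. So we can write
\[
p(T)-a=(gT-f)u,\qquad q(T^{-1})-a=(gT-f)v
\]
with $u\in A[T]$ and $v\in T^{-1}A[T^{-1}]$. Subtracting, we find $(gT-f)(u-v)\in I^m[T^{\pm1}]$. By the choice of $m$, the constant coefficient $u(0)$ of $u-v$ lies in $I^{k'}$. Setting $T=0$ in the first equation gives
\[
a=p(0)+fu(0)\in I^m+fI^{k'}\subset I^k. \qedhere
\]
\end{proof}

Recall that $\cO_X$ is a {\it sheaf of topological rings} if it is a sheaf and, for every open covering $W=\bigcup_j W_j$ of an open set, the map $\cO_X(W)\to\prod_j\cO_X(W_j)$ is an embedding.

\begin{thm}\label{thm:main} Let $X=\Spa(A,A^+)$, where $A$ is strongly rigid-noetherian. Then $\cO_X$ is a sheaf of topological rings, and $\rH^i(U,\cO_X)=0$ for all $i\geq 1$ and all rational subdomains $U\subset X$.
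\end{thm}
\begin{proof}
We apply Lemma~\ref{lemma:induction} three times. Throughout, $U$ and $V$ are rational subdomains, $V=V_1\cup V_2$ is a binary covering, and $W=\bigcup_jW_j$ is an open covering of an arbitrary open set. \smallskip

{\it Step 1. The map $\cO_X(W)\to\prod_j\cO_X(W_j)$ is an embedding}: Call $V\subset W$ good if $\rho_V\colon\cO_X(V)\to\prod_j\cO_X(V\cap W_j)$ is an embedding. This holds if $V$ lies in some $W_j$. If $V_1$ and $V_2$ are good, then by Lemma~\ref{lemma:binary} the composite
\[
\cO_X(V)\to\cO_X(V_1)\times\cO_X(V_2)\to\prod_j\cO_X(V_1\cap W_j)\times\prod_j\cO_X(V_2\cap W_j)
\]
is an embedding. It factors through $\rho_V$, so $V$ is good. Thus every $U\subset W$ is good. Since $\cO_X(W)=\varprojlim_{U\subset W}\cO_X(U)$, the map $\cO_X(W)\to\prod_{U,j}\cO_X(U\cap W_j)$ is an embedding, and it factors through $\prod_j\cO_X(W_j)$. \smallskip

{\it Step 2. Sections glue}: Let $s_j\in\cO_X(W_j)$ agree on overlaps. Call $V\subset W$ good if some $s_V\in\cO_X(V)$ agrees with $s_j$ on $V\cap W_j$ for every $j$. Such an $s_V$ is unique by Step 1, and it exists if $V$ lies in some $W_j$. If $V_1$ and $V_2$ are good, then $s_{V_1}$ and $s_{V_2}$ agree on $V_1\cap V_2$ by uniqueness, so they glue to a section on $V$ by Lemma~\ref{lemma:binary}. This section agrees with $s_j$ on $V_1\cap W_j$ and on $V_2\cap W_j$, hence on $V\cap W_j$ by Step 1. Thus every $U\subset W$ is good. By uniqueness the $s_U$ are compatible, so they define an element of $\cO_X(W)$, which restricts to $s_j$ on each $W_j$. \smallskip

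{\it Step 3. Higher cohomology vanishes}: We induct on $i\geq1$, for all rational subdomains at once. In the Mayer--Vietoris sequence
\begin{multline*}
\rH^{i-1}(V_1,\cO_X)\times\rH^{i-1}(V_2,\cO_X)\to\rH^{i-1}(V_1\cap V_2,\cO_X)\\
\to\rH^i(V,\cO_X)\to\rH^i(V_1,\cO_X)\times\rH^i(V_2,\cO_X)
\end{multline*}
the first map is surjective, by Lemma~\ref{lemma:binary} if $i=1$ and by induction if $i>1$. So the last map is injective. Given $\xi\in\rH^i(U,\cO_X)$, call $V\subset U$ good if $\xi|_V=0$. We have just checked condition (b) of Lemma~\ref{lemma:induction}. Condition (a) holds because a cohomology class of positive degree vanishes locally. Hence $\xi=0$.
\end{proof}

\appendix

\section{Bounded Torsion}\label{section:torsion}

This appendix proves the algebraic fact used in Lemma~\ref{lemma:division}; it is independent of the rest of the note. Let $A_0$ be a ring that is complete with respect to an ideal $I=(t_1,\dots,t_r)$, where $r\geq 1$. Put
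\[
R=A_0\langle Y,Z\rangle,\qquad R'=A_0\langle Y,Z,S\rangle\subset R[[S]].
\]
We assume that $R'[1/t]$ is noetherian for every $t\in I$.

\begin{lemma}\label{lemma:torsion} Let $L\subset R$ be an ideal, let $t\in I$, and put
\[
N=\{x\in R : t^jx\in L \text{ for some } j\}.
\]
Then $t^cN\subset L$ for some $c$.
\end{lemma}
\begin{proof}
Let $N'\subset R'$ be the ideal of those series $\sum_d y_dS^d\in R'$ with all $y_d\in N$. Choose $G_1,\dots,G_s\in N'$ that generate $N'R'[1/t]$. For each $d\geq 0$, the coefficients of $S^0,\dots,S^d$ in $G_1,\dots,G_s$ form a finite subset of $N$. Choose $b_d$ such that $t^{b_d}$ multiplies this subset into $L$. \smallskip

If the lemma fails, then for each $d$ there is an $x_d\in N$ with $t^{b_d+2d}x_d\notin L$. The series $G=\sum_d t^dx_dS^d$ converges in $R'$ and lies in $N'$. So $t^eG\in G_1R'+\dots+G_sR'$ for some $e\geq 0$. Comparing coefficients of $S^e$, we see that $t^{2e}x_e$ is an $R$-linear combination of the coefficients of $S^0,\dots,S^e$ in $G_1,\dots,G_s$. Therefore $t^{b_e+2e}x_e\in L$, a contradiction.
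\end{proof}

\begin{cor}\label{cor:torsion} For every ideal $L\subset R$ there is an $m$ with the following property: if $x\in I^mR$ and $I^jx\subset L$ for some $j$, then $x\in L$.
\end{cor}
\begin{proof}
Define $L_0=L$ and $L_i=L_{i-1}+t_i^{c_i}R$ for $1\leq i\leq r$, where $c_i$ is given by Lemma~\ref{lemma:torsion} for $L_{i-1}$ and $t_i$. Put $m=c_1+\dots+c_r$, so that $I^mR\subset L_r$. \smallskip

Let $x$ be as in the statement, so $x\in L_r$. Suppose that $x\in L_i$ with $i\geq1$, and write $x=y+t_i^{c_i}z$ with $y\in L_{i-1}$. Then $t_i^{j+c_i}z=t_i^jx-t_i^jy\in L_{i-1}$. By the choice of $c_i$ we get $t_i^{c_i}z\in L_{i-1}$, so $x\in L_{i-1}$. Descending induction gives $x\in L_0=L$.
\end{proof}

\end{document}
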